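\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\eps}{\varepsilon}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bX}{\mathbf{X}}

\begin{document}

\title[The decay rate for infinite swapping]{A Short Proof of the Decay Rate
for Infinite Swapping with IID Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dupuis, Wu and Snarski that determines
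the decay rate of the second moment of the infinite swapping estimator, and the
temperatures that maximize it. Up to a constant factor, the second moment is a
ratio of two integrals whose decay rates follow from the convergence of $L^p$
norms to the $L^\infty$ norm. The resulting variational problem is solved in
closed form by checking an inequality on vectors of zeros and ones. Only the
definition of the large deviation principle is used.
\end{abstract}

\maketitle

\section{Introduction}

This note gives an elementary proof of the main result of Dupuis, Wu and Snarski
\cite{dws}. They estimate quantities determined by rare events by drawing one
sample at each of $K$ temperatures and forming a weighted sum over all
permutations of the samples. The scheme is a static version of infinite swapping
(INS), which was developed for Markov chain Monte Carlo in \cite{dlpd,pla}. Their
result \cite[Lemma 3.1 and Theorem 3.2]{dws} expresses the decay rate of the
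second moment as a variational problem, and shows that the rate is largest when
each temperature is twice the preceding one.

The argument in \cite{dws}, which is the only one we know of, passes through
auxiliary large deviation principles, extended Laplace bounds, and a lengthy
reduction of the variational problem. We prove the same result under the same
hypotheses without any of these. The proof also evaluates the variational problem
for every choice of temperatures.

The note is arranged as follows. Section \ref{sec:formulation} recalls the
setting and the estimator. The theorem is stated and proved in Section
\ref{sec:performance}. Sections \ref{sec:extensions} and \ref{sec:examples},
which that proof does not need, contain a version without topological assumptions
and two examples. Section \ref{sec:relations} compares the argument with earlier
work and identifies the ideas it borrows. The Appendix proves the one standard
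fact about integrals that we use.

\section{Problem Formulation and the Estimator}
\label{sec:formulation}

\subsection{Problems of interest}

Let $\cX$ be a Polish space, and let $I:\cX\to[0,\infty]$ have compact sublevel
sets. The following assumptions are those of \cite[Theorem 3.2]{dws}.

\begin{condition}\label{con}
For a measure $\gamma$ on $\cX$ and all $\eps\in(0,\infty)$,
\[
\mu^\eps(dx)=\frac{1}{Z^\eps}e^{-I(x)/\eps}\gamma(dx)
\]
is a probability measure. As $\eps\to0$, these measures satisfy the large
deviation principle (LDP) with rate function $I$. The restriction of $I$ to
$\{I<\infty\}$ is continuous.
\end{condition}

The quantity to be estimated is the risk-sensitive functional
$\int e^{-F/\eps}d\mu^\eps$, where $F$ is bounded below. The choice
$F=\infty\cdot1_{A^c}$ gives the probability $\mu^\eps(A)$.

No $\mu^\eps$ charges $\{I=\infty\}$. As in \cite[Remark 3.7]{dws} we discard
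this set, and from now on $\cX$ denotes $\{I<\infty\}$ with the relative
topology. On this space $\gamma$ is $\sigma$-finite, since $e^{-I}$ is positive
and integrable. We use the LDP only through two facts.

\begin{enumerate}
\item[(a)] \emph{There is a point $z$ with $I(z)=0$.} The LDP upper bound for the
whole space gives $\inf I=0$, and the infimum is attained by compactness.

\item[(b)] \emph{Nonempty open subsets of $\cX$ have positive $\gamma$-measure.}
The LDP lower bound gives $\mu^\eps(O)>0$ for small $\eps$ whenever $O$ is open
in the original space and meets $\{I<\infty\}$.
\end{enumerate}

By (b), the product measure $\gamma^K$ charges every nonempty open subset of
$\cX^K$. Hence the essential infimum of a continuous function on $\cX^K$ equals
its infimum.

\subsection{The INS estimator}

Fix $K\in\mathbb{N}$. Throughout, $\ba=(\alpha_1,\dots,\alpha_K)$ satisfies
$1=\alpha_1\ge\dots\ge\alpha_K\ge0$. Let $\bX^\eps=(X_1^\eps,\dots,X_K^\eps)$
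have independent components with $X_j^\eps\sim\mu^{\eps/\alpha_j}$. When
$\alpha_j=0$ this means $X_j^\eps\sim\gamma/\gamma(\cX)$, so a zero entry
presupposes $\gamma(\cX)<\infty$.

Let $\Sigma_K$ be the permutation group of $\{1,\dots,K\}$. Write
$\bx_\sigma\doteq(x_{\sigma(1)},\dots,x_{\sigma(K)})$ for $\sigma\in\Sigma_K$,
and $\bI(\bx)\doteq(I(x_1),\dots,I(x_K))$. For $\bt\in[0,\infty)^K$ define
\[
H(\bt)\doteq\sum_{j=1}^K\alpha_jt_j,\qquad
H_*(\bt)\doteq\min_{\sigma\in\Sigma_K}H(\bt_\sigma),\qquad
\Phi(\bt)\doteq2H(\bt)-H_*(\bt),
\]
and note that $\Phi\ge H\ge0$. Suppressing the dependence on $\eps$, put
\[
p(\bx)\doteq e^{-H(\bI(\bx))/\eps},\qquad
q(\bx)\doteq p(\bx)e^{-F(x_1)/\eps},\qquad
S(\bx)\doteq\sum_{\sigma\in\Sigma_K}p(\bx_\sigma).
\]
An integral with no measure shown is taken over $\cX^K$ with respect to
$\gamma^K$. Thus $\bX^\eps$ has density $p/\int p$. The weights in \cite{dws} are
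$\rho^\eps=p/S$, and the INS estimator is $\hat\eta^\eps(\bX^\eps)$, where
\[
\hat\eta^\eps(\bx)\doteq
\sum_{\sigma\in\Sigma_K}\rho^\eps(\bx_\sigma)e^{-F(x_{\sigma(1)})/\eps}
=\frac{1}{S(\bx)}\sum_{\sigma\in\Sigma_K}q(\bx_\sigma).
\]

Both $S$ and $\hat\eta^\eps$ are symmetric functions of $\bx$. Write
$f_\sigma(\bx)\doteq f(\bx_\sigma)$. Since $\gamma^K$ is invariant under
permutations,
\begin{equation}\label{eq:sym}
\int g\sum\nolimits_\sigma f_\sigma=K!\int gf
\qquad\text{if $f,g\ge0$ and $g$ is symmetric.}
\end{equation}
For instance,
$K!\int\hat\eta^\eps p=\int\hat\eta^\eps S=\int\sum_\sigma q_\sigma=K!\int q$,
which says that the estimator is unbiased.

\section{Analysis of Performance}
\label{sec:performance}

\subsection{Risk-sensitive functionals}

An unbiased estimator is judged by how fast its second moment decays. The rate
found in \cite{dws} is
\[
V_F(\ba)\doteq\inf\bigl\{2F(x)+\Phi(\bt):\ x\in\cX,\ t_1=I(x),\
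t_j\in[0,t_1]\text{ for }j\ge2\bigr\}.
\]
We will see that it depends on $\ba$ only through the number
\begin{equation}\label{eq:c}
c(\ba)\doteq\min_{1\le k\le K}c_k,\qquad
c_k\doteq2-\alpha_k+\sum_{j>k}\alpha_j .
\end{equation}
Clearly $c(\ba)\ge1$. Let $\ba^*\doteq(1,1/2,\dots,1/2^{K-1})$. We state a lemma
about $\Phi$ now and prove it after the theorem.

\begin{lemma}\label{lem:phi}
For every $\ba$ the following hold.
\begin{enumerate}
\item $\Phi(\bt)\ge c(\ba)t_1$ for all $\bt\in[0,\infty)^K$. There is
$\bu^*\in\{0,1\}^K$ with $u_1^*=1$ such that equality holds at $\bt=s\bu^*$ for
all $s\ge0$.
\item $c(\ba)\le2-(1/2)^{K-1}$, with equality if and only if $\ba=\ba^*$.
\end{enumerate}
\end{lemma}

\begin{theorem}[Dupuis, Wu and Snarski, in explicit form]\label{thm:main}
Suppose that Condition \ref{con} holds and that $F:\cX\to\mathbb{R}$ is
continuous and bounded below. For all $K$ and $\ba$,
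\begin{equation}\label{eq:main}
\lim_{\eps\to0}-\eps\log E\bigl[\hat\eta^\eps(\bX^\eps)^2\bigr]
=V_F(\ba)=\inf_{x\in\cX}\bigl[2F(x)+c(\ba)I(x)\bigr].
\end{equation}
Moreover,
\begin{equation}\label{eq:opt}
\sup_{\ba}V_F(\ba)=V_F(\ba^*)
=\inf_{x\in\cX}\bigl[2F(x)+\bigl(2-(1/2)^{K-1}\bigr)I(x)\bigr].
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $G(\bx)\doteq2F(x_1)+\Phi(\bI(\bx))$.

\smallskip\noindent\emph{Step 1: bounds for fixed $\eps$.}
By \eqref{eq:sym},
\[
K!\int(\hat\eta^\eps)^2p=\int(\hat\eta^\eps)^2S
=\int\frac1S\Bigl(\sum\nolimits_\sigma q_\sigma\Bigr)^2 .
\]
We have
$\sum_\sigma q_\sigma^2\le(\sum_\sigma q_\sigma)^2\le K!\sum_\sigma q_\sigma^2$,
so \eqref{eq:sym} with $g=1/S$ and $f=q^2$ gives
\[
\int\frac{q^2}{S}\le\int(\hat\eta^\eps)^2p\le K!\int\frac{q^2}{S}.
\]
The sum $S$ has $K!$ terms, the largest of which is $e^{-H_*(\bI)/\eps}$. Hence
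$q^2/S$ lies between $e^{-G/\eps}/K!$ and $e^{-G/\eps}$. Dividing by $\int p$, we
obtain
\begin{equation}\label{eq:bounds}
\frac1{K!}\,\frac{\int e^{-G/\eps}}{\int e^{-H(\bI)/\eps}}
\le E\bigl[\hat\eta^\eps(\bX^\eps)^2\bigr]
\le K!\,\frac{\int e^{-G/\eps}}{\int e^{-H(\bI)/\eps}} .
\end{equation}

\smallskip\noindent\emph{Step 2: the limit.}
If $g$ is bounded below and $\int e^{-g}<\infty$, then
$-\eps\log\int e^{-g/\eps}\to\essinf g$ (Lemma \ref{lem:norm}). This applies to
$H(\bI)\ge0$, because $\int e^{-H(\bI)}$ is the normalizing constant $\int p$ at
$\eps=1$. It therefore also applies to $G\ge H(\bI)+2\inf F$. So
\eqref{eq:bounds} yields
\begin{equation}\label{eq:limit}
\lim_{\eps\to0}-\eps\log E\bigl[\hat\eta^\eps(\bX^\eps)^2\bigr]
=\essinf G-\essinf H(\bI).
\end{equation}
Both functions are continuous, and $H(\bI)$ vanishes at $(z,\dots,z)$. By (b) the
right side equals $\inf G$.

\smallskip\noindent\emph{Step 3: evaluation.}
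Fix $x\in\cX$. By part 1 of Lemma \ref{lem:phi}, the minimum of
$2F(x)+\Phi(\bt)$ over all $\bt\in[0,\infty)^K$ with $t_1=I(x)$ is
$2F(x)+c(\ba)I(x)$, and it is attained at $\bt=I(x)\bu^*$. This minimizer is
admissible in the definition of $V_F(\ba)$. It is also equal to $\bI(\bx^*)$,
where
\begin{equation}\label{eq:xstar}
x_j^*\doteq x\ \text{ if }u_j^*=1,\qquad x_j^*\doteq z\ \text{ if }u_j^*=0,
\end{equation}
and $x_1^*=x$. Taking the infimum over $x$, we find that $V_F(\ba)$ and $\inf G$
both equal $\inf_x[2F(x)+c(\ba)I(x)]$. This proves \eqref{eq:main}. Since
$I\ge0$, \eqref{eq:opt} follows from part 2 of the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:phi}]
Write $c=c(\ba)$. First let $\bu\in\{0,1\}^K$ have $u_1=1$ and exactly $k-1$
zeros. Since the $\alpha_j$ are nonincreasing,
\[
H_*(\bu)=\alpha_k+\sum_{j>k}\alpha_j,\qquad
H(\bu)\ge1+\sum_{j>k}\alpha_j ,
\]
with equality when the zeros occupy positions $2,\dots,k$. So the minimum of
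$\Phi$ over such vectors is $c_k$. Minimizing over $k$ gives a vector $\bu^*$
with $u_1^*=1$ and $\Phi(\bu^*)=c$, and $\Phi(s\bu^*)=cs$ by homogeneity. Since
$\Phi\ge0$ takes care of the case $u_1=0$, we also have $\Phi(\bu)\ge cu_1$ for
all $\bu\in\{0,1\}^K$.

Any $\bt\in[0,\infty)^K$ can be written as $\bt=\int_0^\infty\bu(r)\,dr$, where
$u_j(r)\doteq1_{\{t_j>r\}}$. Choose $\tau\in\Sigma_K$ so that $\bt_\tau$ is
nondecreasing. For every $r$ the ones in $\bu(r)_\tau$ come last, and so
$H(\bu(r)_\tau)=H_*(\bu(r))$. By the linearity of $H$,
\[
\Phi(\bt)\ge2H(\bt)-H(\bt_\tau)=\int_0^\infty\Phi(\bu(r))\,dr
\ge c\int_0^\infty u_1(r)\,dr=ct_1 .
\]

For part 2, let $d\doteq2-c$. The inequalities $c\le c_k$ and downward induction
from $k=K$ give
\[
\alpha_k\le d+\sum_{j>k}\alpha_j\le d+\sum_{j>k}2^{K-j}d=2^{K-k}d .
\]
At $k=1$ this says $d\ge2^{1-K}$. If $d=2^{1-K}$, then equality holds throughout
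at $k=1$, which forces $\alpha_j=2^{K-j}d=\alpha_j^*$ for all $j$. Conversely,
when $\ba=\ba^*$ every $c_k$ equals $2-2^{1-K}$.
\end{proof}

\subsection{Probabilities of rare events}

Let $\hat\theta^\eps$ denote $\hat\eta^\eps$ when $F=\infty\cdot1_{A^c}$, and let
$I(A)\doteq\inf_{x\in A}I(x)$. The same argument gives the companion result
\cite[Theorem 3.11]{dws}, whose proof is omitted there.

\begin{theorem}\label{thm:prob}
Suppose that Condition \ref{con} holds. Let $A\subset\cX$ be a Borel set with
$I(A^\circ)=I(A)$, for instance a set that is the closure of its interior. Then
\[
\lim_{\eps\to0}-\eps\log E\bigl[\hat\theta^\eps(\bX^\eps)^2\bigr]=c(\ba)I(A).
\]
\end{theorem}

\begin{proof}
The derivation of \eqref{eq:limit} used neither the continuity nor the finiteness
of $F$, so the limit is $\essinf G$. Lemma \ref{lem:phi} gives
$G\ge c(\ba)I(A)$. If $x\in A^\circ$, then $G$ is continuous at the point $\bx^*$
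of \eqref{eq:xstar}, and (b) gives $\essinf G\le G(\bx^*)=c(\ba)I(x)$. Now take
the infimum over $x\in A^\circ$.
\end{proof}

\begin{remark}
In \cite{dws} the factor multiplying $I(A)$ is
$V(\ba)=\inf\{\Phi(\bt):\bt\in[0,1]^K,\ t_1=1\}$. By Lemma \ref{lem:phi} it
equals $c(\ba)$, and $\ba^*$ is its only maximizer. The maximal value
$2-(1/2)^K$ in the arXiv statement of \cite[Theorem 3.11]{dws} is a misprint for
$2-(1/2)^{K-1}$, the value used elsewhere in that paper.
\end{remark}

\section{Extensions}
\label{sec:extensions}

Once infima are replaced by essential infima, the LDP and the topology can be
dropped.

\begin{theorem}\label{thm:meas}
Let $(\cX,\gamma)$ be a measure space. Let $I:\cX\to[0,\infty)$ be measurable,
with $\essinf I=0$ and $\int_{\cX}e^{-I/\eps}d\gamma<\infty$ for all $\eps>0$.
Let $F:\cX\to(-\infty,\infty]$ be measurable and bounded below, and define
$\mu^\eps$, $\bX^\eps$ and $\hat\eta^\eps$ as before. Then
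\[
\lim_{\eps\to0}-\eps\log E\bigl[\hat\eta^\eps(\bX^\eps)^2\bigr]
=\essinf\,\bigl[2F+c(\ba)I\bigr].
\]
\end{theorem}

\begin{proof}
Write $c=c(\ba)$ and call the right side $v$. Equation \eqref{eq:limit} still
holds, and $\essinf H(\bI)=0$ because $\{I<\delta\}^K$ has positive measure for
all $\delta>0$. Lemma \ref{lem:phi} gives $\essinf G\ge v$.

For the reverse inequality, assume $v<\infty$ and fix $\delta>0$. For some
$s\in\{0,\delta,2\delta,\dots\}$ the set
$B\doteq\{2F+cI<v+\delta,\ s\le I<s+\delta\}$ has positive measure. Hence so does
the set of $\bx$ with $x_j\in B$ when $u_j^*=1$ and $I(x_j)<\delta$ when
$u_j^*=0$. For such $\bx$ we have $H(\bI(\bx))\le H(s\bu^*)+K\delta$ and
$H_*(\bI(\bx))\ge H_*(s\bu^*)$, and thus
\[
G(\bx)\le2F(x_1)+cs+2K\delta\le v+(2K+1)\delta .
\]
Now let $\delta\to0$.
\end{proof}

A different extension, to densities that are only approximately of Gibbs form,
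appears in \cite[Section 4]{dws}. We do not revisit it here.

\section{Examples}
\label{sec:examples}

\begin{example}
Let $\alpha_j=r^{j-1}$ with $r\in(0,1]$. Since
$c_k-c_{k+1}=2\alpha_{k+1}-\alpha_k$ has the sign of $2r-1$,
\[
c(\ba)=\begin{cases}
1+r+\dots+r^{K-1}, & r\le1/2,\\
2-r^{K-1}, & r\ge1/2.
\end{cases}
\]
For $K=2$ this is $\min\{1+r,2-r\}$, in agreement with the heuristic calculation
in \cite[Section 3]{dws}.
\end{example}

\begin{example}
In Theorem \ref{thm:prob}, closure and interior refer to the space
$\{I<\infty\}$, and this matters. On $\mathbb{R}$ with Lebesgue measure, let
$I(x)=x$ for $x\ge0$ and $I(x)=\infty$ for $x<0$. The set $A=(-\infty,0]$ is the
closure of its interior in $\mathbb{R}$, and $I(A)=0$. Yet
$\hat\theta^\eps(\bX^\eps)=0$ almost surely, so the decay rate is infinite.
\end{example}

\section{Relation to Earlier Work}
\label{sec:relations}

The estimator, the rate $V_F(\ba)$ and the optimality of $\ba^*$ are due to
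\cite{dws}. Three devices used above also come from that paper: symmetrizing the
sampling density, comparing $S$ with its largest term, and sorting the values
$I(x_j)$. The decomposition of a vector into indicators of its level sets is
classical, and underlies the Lov\'asz extension of a set function \cite{lov}.

The proof is shortened in two places. To obtain the limit, \cite{dws} expands the
square into $(K!)^2$ terms and estimates each from above and below. This rests on
a three-part extension of the Laplace bounds, an LDP on $\{I<\infty\}$, and an
LDP for the symmetrized sample (Lemmas 3.5, 3.6 and 3.8 there). Here
\eqref{eq:bounds} removes the cross terms before any limit is taken. Because of
the Gibbs form, what remains are powers of fixed functions integrated against a
fixed measure, and Lemma \ref{lem:norm} suffices.

To treat the variational problem, \cite{dws} splits $\cX^K$ into $K!$ regions,
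eliminates variables one at a time in each, rearranges and sums by parts, and
then exhibits a saddle point. Here the inequality $\Phi(\bt)\ge c(\ba)t_1$
eliminates $t_2,\dots,t_K$ at once, and the optimization over $\ba$ becomes a
one-line induction.

Dupuis and Wu \cite{dw} later studied temperature selection for the dynamical
form of INS. The combinations $\sum_{j>k}\alpha_j-\alpha_k$ in \eqref{eq:c} also
occur in the term $\hat r_2$ of their bound for a two-well model
\cite[Section 4.1]{dw}. The term $\hat r_1$, which corresponds to the problem
considered here, is stated there in variational form. For the details they refer
to the thesis \cite{wu}, which we have not seen, so we claim no priority for the
formula \eqref{eq:c} itself.

\section{Appendix}

The following is the familiar convergence of $L^p$ norms to the $L^\infty$ norm
(see, e.g., \cite[Chapter 3]{rud}), written in logarithmic form.

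\begin{lemma}\label{lem:norm}
Let $\nu$ be a measure, and let $g$ be a measurable function with values in
$(-\infty,\infty]$ that is bounded below and satisfies $\int e^{-g}d\nu<\infty$.
Then
\[
\lim_{\eps\to0}-\eps\log\int e^{-g/\eps}d\nu=\essinf g .
\]
\end{lemma}

\begin{proof}
Let $m\doteq\essinf g$. If $m=\infty$, all the integrals vanish. Otherwise, for
$\delta>0$ and $\eps<1$,
\[
e^{-(m+\delta)/\eps}\,\nu(g<m+\delta)\le\int e^{-g/\eps}d\nu
\le e^{-m(1/\eps-1)}\int e^{-g}d\nu .
\]
Both $\nu(g<m+\delta)$ and $\int e^{-g}d\nu$ lie in $(0,\infty)$. Apply
$-\eps\log$, let $\eps\to0$, and then let $\delta\to0$.
\end{proof}

\end{document}
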